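\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{defn}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\xinf}{\xi^{(\infty)}}
\newcommand{\zinf}{\zeta^{(\infty)}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\qed}{\hfill$\Box$\medskip}
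\newcommand{\proof}{\noindent{\em Proof.} }
\newcommand{\sub}[1]{\vskip.4cm\noindent{\bf #1}}
\newcommand{\rem}[2]{\vskip.2cm\noindent(#1) {\em #2}}

\begin{document}

\title{\bf Variance Asymptotics for Gaussian Polytopes via Empty Half-Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\footnotetext{{\em Mathematics Subject Classification.} Primary 60D05, 52A22;
Secondary 60F05.}

\begin{abstract}
Take $n$ independent standard Gaussian points in $\R^d$ and form their convex
hull $K_n$. Calka and Yukich found the precise variance asymptotics of the face
numbers, the volume and the intrinsic volumes of $K_n$ by estimating the
localization radii of functionals attached to the vertices. We give a short
self-contained proof, with the same constants, which needs no such estimates.
Each functional is a sum over facets of a weight depending on the facet alone.
Its variance is therefore an explicit finite-dimensional integral, and the limit
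follows by dominated convergence. The same integrals show that the limit is
positive and that it is the same for Poisson and binomial input.
\end{abstract}

\section{Main results}

Fix $d\ge2$ and let $\phi$ be the standard Gaussian density on $\R^d$. We write
$\cP_\la$ for a Poisson process with intensity measure
$\ga(dx):=\la\phi(x)dx$, and $\X_n$ for a set of $n$ independent points with
density $\phi$. Their convex hulls are $K_\la$ and $K_n$. The symbols $f_k$,
$V_j$ and $\kappa_d$ stand for the number of $k$-faces, the $j$-th intrinsic
volume and the volume of the unit ball. The closed ball of radius $r$ about the
origin of $\R^d$ is $B_d(r)$.

The asymptotics of $\E f_k(K_n)$ are due to R\'enyi and Sulanke \cite{RS},
Raynaud \cite{Ra}, Affentranger and Schneider \cite{AS} and Baryshnikov and
Vitale \cite{BV}, and those of $\E\Vol(K_n)$ to Affentranger \cite{Af}. Hug and
Reitzner \cite{HR} bounded the variances from above, and B\'ar\'any and Vu
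\cite{BVu} gave matching lower bounds. Calka and Yukich \cite{CY} then proved
that the normalized variances converge, which answered a question of Weil and
Wieacker \cite{WW}. Our purpose is to give a simpler proof of their result.

The limit objects of \cite{CY} live in $\R^{d-1}\times\R$. A point $w=(v,h)$ of
this space has {\em abscissa} $v$ and {\em height} $h$. Let $\cP$ be the Poisson
process with intensity measure
$$\nu(dw):=e^h\,dv\,dh .$$
By a {\em paraboloid} we mean an open set of the form
$$\Pi(v_*,s):=\{(v,h):\ h<s-|v-v_*|^2/2\}.$$
The {\em festoon} $\partial\Phi(\W)$ of a point set $\W$ is the boundary of the
union of all paraboloids which miss $\W$. The points of $\W$ on the festoon form
the set $\Ext(\W)$. Put $u_0:=(0,\dots,0,1)$, let $\exp_{d-1}$ be the
exponential map of $\Sph$ at $u_0$, and set
$$
R:=R_\la:=\sqrt{2\log\la-\log(2(2\pi)^d\log\la)},\qquad
T^{(\la)}(x):=\Big(R\exp_{d-1}^{-1}\frac{x}{|x|},\ R(R-|x|)\Big).
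$$
For binomial input we always take $\la=n$.

\begin{theo}\label{Tscale}
Fix $r\in(0,\infty)$. As $\la\to\infty$, the image under $T^{(\la)}$ of the
vertex set of $K_\la$ tends in distribution to $\Ext(\cP)$. Under a suitable
coupling, $T^{(\la)}(\partial K_\la)$ tends to $\partial\Phi(\cP)$ in
probability, uniformly over $B_{d-1}(r)$. Both statements also hold for $K_n$.
\end{theo}

The next two theorems are the main ones. Their constants involve the integrated
covariance $\sigma^2(\cdot)$ of a functional of $\cP$, which is defined at
\eqref{sigma}.

\begin{theo}\label{Tface}
Let $k\in\{0,\dots,d-1\}$ and $F_{k,d}:=d\kappa_d\,\sigma^2(\xinf_k)$. Then
$F_{k,d}\in(0,\infty)$ and
$$
\lim_{\la\to\infty}\frac{\Var f_k(K_\la)}{(2\log\la)^{(d-1)/2}}
=\lim_{n\to\infty}\frac{\Var f_k(K_n)}{(2\log n)^{(d-1)/2}}=F_{k,d}.
$$
\end{theo}

\begin{theo}\label{Tvol}
Let $A_{d,d}:=d\kappa_d\,\sigma^2(\xinf_V)$. Then $A_{d,d}\in(0,\infty)$ and
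$$
\lim_{\la\to\infty}\frac{\Var\Vol(K_\la)}{(2\log\la)^{(d-3)/2}}
=\lim_{n\to\infty}\frac{\Var\Vol(K_n)}{(2\log n)^{(d-3)/2}}=A_{d,d}.
$$
The mean satisfies
$$
\frac{\E\Vol(K_\la)}{\kappa_d(2\log\la)^{d/2}}
=1-\frac{d\log\log\la}{4\log\la}+O\Big(\frac1{\log\la}\Big).
$$
\end{theo}

With one more variable of integration, the proof covers the other intrinsic
volumes.

\begin{theo}\label{Tint}
For each $j\in\{1,\dots,d-1\}$ there is $A_{j,d}\in(0,\infty)$, again an
integrated covariance of a functional of $\cP$, with
$$
\lim_{\la\to\infty}\frac{\Var V_j(K_\la)}{(2\log\la)^{j-(d+3)/2}}
=\lim_{n\to\infty}\frac{\Var V_j(K_n)}{(2\log n)^{j-(d+3)/2}}=A_{j,d}.
$$
The mean satisfies
$$
\frac{\E V_j(K_\la)}{V_j(B_d(1))\,(2\log\la)^{j/2}}
=1-\frac{j\log\log\la}{4\log\la}+O\Big(\frac1{\log\la}\Big).
$$
\end{theo}

The proof in \cite{CY}, modelled on \cite{CSY}, distributes each functional among
the vertices. The share of a vertex depends on a random part of the sample. One
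must then bound the tails of the width and the height of that part, deduce moment
bounds, prove convergence of truncated functionals, remove the truncation, and
establish decay of correlations. The later papers \cite{GT,Gr} build on the same
approach.

We depart from it in three ways. First, we distribute the functional among the
facets, in such a way that the share of a facet depends only on its $d$ vertices.
The rest of the sample enters only through the event that a half-space is empty,
and the probability of this event is explicit. Two deterministic estimates, Lemmas
\ref{Lone} and \ref{Ltwo}, replace the tail, moment and correlation bounds.
Second, we use coordinates in which half-spaces are exactly paraboloids, so that
no approximate paraboloids occur. Third, positivity and the passage to binomial
input, which \cite{CY} takes from \cite{BVu}, are read off from our integrals. No
earlier result on random polytopes is used.

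\vskip.4cm
\noindent{\em Remarks.}

\rem{i}{Theorems \ref{Tscale}--\ref{Tint}: attribution.} These statements and
Theorem \ref{Tgen} are from \cite{CY}, as are $R_\la$, $T^{(\la)}$ and the
functionals of Section 2.2. For the positivity of $A_{j,d}$, $j<d$, and the
binomial case of Theorem \ref{Tint}, see B\'ar\'any and Th\"ale \cite{BT}. We do
not discuss the by-products of \cite{CY} on cylindrical windows and on Gaussian
fluctuations.

\rem{ii}{Facet sums: related work.} Computing means through empty half-spaces goes
back to \cite{RS,Ra}. Counting faces by internal angles is a standard way to find
the face intensities of a tessellation \cite[Section 10.1]{SW}. Gusakova,
Kabluchko and Th\"ale \cite{GKT} compute angle sums and intensities for the
projection of $\partial\Phi(\cP)$. Sorting pairs of tuples by their common points
is the usual treatment of $U$-statistics, and Heinrich and Muche \cite{HM} handle
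the vertices of a Poisson--Voronoi tessellation in this way.

\rem{iii}{Coordinates: related work.} The map of Section 3 combines an affine
scaling of the kind used by Eddy \cite{Ed} and Eddy and Gale \cite{EG} with the
lifting map familiar from power diagrams \cite{Au}.

\rem{iv}{Positivity: related work.} The lower bounds of \cite{BVu,BT}, and their
recent extension by Pafis and Pandis \cite{PP}, rest on a construction of many
well separated simplices. We use instead the covariance with a linear statistic.
This is the idea of the Cram\'er--Rao inequality, and of the first chaos bound for
Poisson functionals \cite{LP}. A scaling identity shows that the covariance does
not vanish.

\vskip.3cm
Section 2 states a general theorem and reduces it to integrals. Section 3 finds
the limits of the integrands and Section 4 dominates them. Section 5 completes the
proofs. Throughout, $\la$ is large, and $c$ is a positive constant which does not
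depend on $\la$ and may change at each occurrence.

\section{Facet sums and a general result}

\noindent{\bf 2.1. The festoon as a lower convex hull.}
The {\em lift} of $w=(v,h)$ is the point $(v,\ell)$, where $\ell:=h+|v|^2/2$. The
paraboloid $\Pi(v_*,s)$ lifts to the half-space
\begin{equation}\label{lift}
\{(v,\ell):\ \ell<\langle v,v_*\rangle+s-|v_*|^2/2\}.
\end{equation}
Hence the festoon of a set lifts to the lower boundary of the convex hull of the
lifted points. Also, a tuple $\bw=(w_1,\dots,w_d)$ with affinely independent
abscissas lies on the boundary of a unique paraboloid $\Pi(\bw)$. We shall use the
sets $D_M:=\{h\le M-|v|^2/4\}$, which have finite $\nu$-measure.

\begin{lemm}\label{Lfest}
Let $\W$ be $\cP$, possibly with finitely many points added. Almost surely, for
every $r$ there is $M$ such that all sets which agree with $\W$ on $D_M$ have the
same festoon and the same extreme points over $B_{d-1}(r)$.
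\end{lemm}

\proof The set $\W\cap D_0$ is finite and $\ell>0$ off $D_0$, so $\ell$ has a
lower bound $\ell_0$ on $\W$. The abscissas of $\W$ are dense, so those of some
finite $\W_0\subset\W$ contain $B_{d-1}(r+1)$ in their convex hull. Consider the
affine functions which lie below the lifts of $\W_0$ and are at least $\ell_0$
somewhere in $B_{d-1}(r)$. Their coefficients are bounded. Choose $M$ so that
$\W_0\subset D_M$ and all these functions are at most $M+|v|^2/4$. They include
every function supporting the lifted festoon of $\W\cap D_M$ over $B_{d-1}(r)$,
and they lie strictly below the lift of any point outside $D_M$. Such points
therefore have no effect over $B_{d-1}(r)$. \qed

Thus the lifted festoon is locally the lower boundary of a polytope, which is
almost surely simplicial. The corresponding faces of the festoon are its
{\em parabolic faces}. They project to a locally finite triangulation of
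$\R^{d-1}$. A $d$-tuple $\bw$ of points of $\W$ spans a parabolic facet if and
only if $\Pi(\bw)\cap\W=\emptyset$.

\sub{2.2. Limit theory for the $k$-face and volume functionals.}
We write $\co$, $\pos$ and $\lin$ for the convex, positive and linear hulls.

\begin{defn}
Let $x$ be a vertex of $\co(\X)$, where $\X\subset\R^d$ is finite, and let $Q$ be
the union of the cones $\pos(F)$ over the facets $F$ containing $x$. Put
\begin{align*}
\xi_k(x,\X)&:=(k+1)^{-1}\,\#\{k\mbox{-faces of }\co(\X)\mbox{ containing }x\},\\
\xi_V(x,\X)&:=d^{-1}R\,[\Vol(Q\cap B_d(R))-\Vol(Q\cap\co(\X))].
\end{align*}
Both functionals vanish at the other points of $\X$.
\end{defn}

\begin{defn}
Consider the festoon of $\W\cup\{w\}$. Let $(k+1)\xinf_k(w,\W)$ be the number of
its parabolic $k$-faces containing $w$. Let $d\,\xinf_V(w,\W)$ be the integral of
its height over the projections of the parabolic facets containing $w$.
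\end{defn}

For $\xi\in\Xi:=\{\xi_0,\dots,\xi_{d-1},\xi_V\}$ set
\begin{align}
m(\xinf)&:=\int_\R\E\xinf((\zero,h),\cP)\,e^hdh,\nonumber\\
c^{\xi}(w,w')&:=\E[\xinf(w,\cP\cup\{w'\})\,\xinf(w',\cP\cup\{w\})]
 -\E\xinf(w,\cP)\,\E\xinf(w',\cP),\nonumber\\
\sigma^2(\xinf)&:=\int_\R\Big(\E\xinf((\zero,h),\cP)^2
 +\int c^{\xi}((\zero,h),w')\,\nu(dw')\Big)e^hdh.\label{sigma}
\end{align}
The following is the general theorem of \cite{CY}. In it $du$ is surface measure
on $\Sph$.

\begin{theo}\label{Tgen}
Let $\xi\in\Xi$, and let $g:\R^d\to\R$ be bounded, measurable and continuous at
every point of $\Sph$. Let $\X$ be $\cP_\la$ or $\X_n$, and put
$Z:=\sum_{x\in\X}g(x/R)\,\xi(x,\X)$. Then $\sigma^2(\xinf)\in(0,\infty)$, and as
$\la\to\infty$,
$$
\frac{\E Z}{(2\log\la)^{(d-1)/2}}\to m(\xinf)\int_{\Sph}g\,du,\qquad
\frac{\Var Z}{(2\log\la)^{(d-1)/2}}\to\sigma^2(\xinf)\int_{\Sph}g^2\,du.
$$
\end{theo}

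\sub{2.3. From vertices to facets.}
For linearly independent $\bx=(x_1,\dots,x_d)$, let $H(\bx)$ be the open
half-space which has these points on its boundary and does not contain the origin.
Let $\alpha(\cdot)$ be the solid angle of a cone, the whole space having angle
one. To $\xi_k$ and $\xi_V$ we attach the {\em weights}
\begin{align*}
\zeta_k(\bx)&:=\frac{\alpha\big(\lin(x_1,\dots,x_{k+1})+\pos(x_{k+2},\dots,x_d)\big)}
 {(k+1)!\,(d-k-1)!},\\
\zeta_V(\bx)&:=\frac R{d!}\big[\Vol(\pos(\bx)\cap B_d(R))-\Vol(\co(\zero,\bx))\big].
\end{align*}
For $w_i=(v_i,h_i)$ and $\Pi(\bw)=\Pi(v_*,s)$, the limit weights are
\begin{align*}
\zinf_k(\bw)&:=\frac{\alpha\big(\lin(v_i-v_1:i\le k+1)+\pos(v_i-v_1:i>k+1)\big)}
 {(k+1)!\,(d-k-1)!},\\
\zinf_V(\bw)&:=\frac1{d!}\int_{\co(v_1,\dots,v_d)}\Big(s-\frac{|v-v_*|^2}2\Big)dv,
\end{align*}
where the angle is now taken in $\R^{d-1}$. Sums over tuples will always run over
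ordered tuples of distinct points of the set in question.

\begin{lemm}\label{Lfacet}
Let $\xi\in\Xi$ have weight $\zeta$, and let $\X$ be in general position with the
origin interior to $\co(\X)$. Let $\W$ be as in Lemma \ref{Lfest}, with lifts in
general position. For $x\in\X$ and $w\in\W$,
\begin{align*}
\xi(x,\X)&=\sum_{\bx:\,x_1=x}\zeta(\bx)\,\one(H(\bx)\cap\X=\emptyset),\\
\xinf(w,\W)&=\sum_{\bw:\,w_1=w}\zinf(\bw)\,\one(\Pi(\bw)\cap\W=\emptyset).
\end{align*}
\end{lemm}

\proof The indicators select the tuples which span facets. A facet containing $x$
occurs $(d-1)!$ times, and this gives the formula for $\xi_V$. Let $G$ be a
$k$-face containing $x$. The cones over the facets tile $\R^d$. At a relative
interior point of $G$, the tangent cones of those which contain $G$ therefore have
angles adding up to one. If $G=\co(x_1,\dots,x_{k+1})$ and $F=\co(\bx)$, the
tangent cone of $\pos(F)$ is the cone in the definition of $\zeta_k$. Each pair
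$G\subset F$ arises from $k!\,(d-k-1)!$ tuples with $x_1=x$, and this gives the
formula for $\xi_k$. For $\xinf$, use the triangulation of $\R^{d-1}$ in place of
the tiling by cones. \qed

When the origin is interior to $\co(\X)$, the variable $Z$ thus equals
$$
S:=\sum_{\bx}g(x_1/R)\,\zeta(\bx)\,\one(H(\bx)\cap\X=\emptyset).
$$
Otherwise some open orthant is empty, which has probability at most
$2^de^{-\la/2^d}$. Both $|Z|$ and $|S|$ are bounded by a fixed polynomial in $R$
and $\sum_{x\in\X}(1+|x|)$, so their fourth moments grow at most polynomially in
$\la$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{ZS}
\E(Z-S)^2\le ce^{-\la/c}.
\end{equation}
It is therefore enough to prove Theorem \ref{Tgen} for $S$.

\sub{2.4. The mean and the variance as integrals.}
The Mecke formula \cite[Corollary 3.2.3]{SW} states that, for non-negative or
integrable $\Psi$,
$$
\E\sum_{(x_1,\dots,x_p)}\Psi(x_1,\dots,x_p;\cP_\la)
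=\int\E\Psi(x_1,\dots,x_p;\cP_\la\cup\{x_1,\dots,x_p\})\,d\ga^p ,
$$
and likewise for $\cP$ and $\nu$. The square $S^2$ is a sum over pairs of tuples
$\bx,\bx'$. Sort the pairs by their {\em pattern} $\tau$, that is, by the list of
equalities between entries of $\bx$ and entries of $\bx'$. A pair with pattern
$\tau$ consists of distinct points $x_1,\dots,x_p$, where $d\le p=p(\tau)\le2d$
and the first $d$ points form $\bx$. Write $H:=H(\bx)$ and $H':=H(\bx')$. Let
$\chi$ be the indicator that none of the $p$ points lies in $H\cup H'$, and put
$$
C_\tau:=\chi\,e^{-\ga(H\cup H')}-\one(p=2d)\,e^{-\ga(H)-\ga(H')}.
$$
For Poisson input, the Mecke formula gives
\begin{align}
\E S&=\int g(x_1/R)\,\zeta(\bx)\,e^{-\ga(H)}\,d\ga^d,\label{mean}\\
\Var S&=\sum_\tau\int g(x_1/R)\,g(x_1'/R)\,\zeta(\bx)\,\zeta(\bx')\,C_\tau\,d\ga^p.
\label{var}
\end{align}

Define $C^{(\infty)}_\tau$ in the same way from $\nu$, $\Pi:=\Pi(\bw)$ and
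$\Pi':=\Pi(\bw')$. Let $\nu_0^p$ be the measure
$e^{h_1}dh_1\,\nu(dw_2)\cdots\nu(dw_p)$ on the tuples with $w_1=(\zero,h_1)$. Then
\begin{equation}\label{lim}
m(\xinf)=\int\zinf(\bw)\,e^{-\nu(\Pi)}d\nu_0^d,\qquad
\sigma^2(\xinf)=\sum_\tau\int\zinf(\bw)\,\zinf(\bw')\,C_\tau^{(\infty)}d\nu_0^p,
\end{equation}
provided that these integrals converge absolutely, as we show in Section 5.1. To
see \eqref{lim}, insert Lemma \ref{Lfacet} in the definitions and apply the Mecke
formula. The patterns with $w_1'=w_1$ give the first term of \eqref{sigma}. The
other patterns give the second term, with the product of expectations in $c^\xi$
corresponding to the subtracted term in $C^{(\infty)}_\tau$.

\section{An exact scaling transformation}

\noindent{\bf 3.1. The re-scaled intensity.}
Put
$$\eta(x):=\frac{R^2-|x|^2}{2},\qquad\theta:=\frac{\sqrt{2\log\la}}{R}.$$
The choice of $R$ means that $\la\phi(x)=\theta Re^{\eta(x)}$. Since
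$\theta\to1$, we may assume that $1\le\theta\le2$ and $R\ge1$. Define a bijection
$U:\R^d\to\R^{d-1}\times\R$ through its inverse,
\begin{equation}\label{U}
x=U^{-1}(v,h):=(v,\ R-\ell/R),\qquad\ell=h+|v|^2/2 .
\end{equation}
Then $R\,dx=dv\,dh$ and
\begin{equation}\label{eta}
\eta(x)=h-\frac{\ell^2}{2R^2}.
\end{equation}
Thus $U$ sends $\ga$ to $q_\la\nu$, where $q_\la(w):=\theta e^{-\ell^2/(2R^2)}$ is
at most $2$ and tends to $1$.

For $u\in\Sph$ choose, measurably, a rotation $O_u$ taking $u_0$ to $u$. In an
integral over $(\R^d)^p$, use polar coordinates for the first point and the map
$O_uU^{-1}$ for the others. With $x_i=U^{-1}(w_i)$, so that $x_1=(R-h_1/R)u_0$,
this gives
\begin{equation}\label{cov}
R^{-(d-1)}\int\Psi\,d\ga^p
=\int_{\Sph}\int\Psi(O_ux_1,\dots,O_ux_p)\,J_\la\,d\nu_0^p\,du,
\end{equation}
where $J_\la:=(1-h_1/R^2)_+^{d-1}\prod_{i\le p}q_\la(w_i)$ tends to $1$.

\sub{3.2. Re-scaled half-spaces and weights.}
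From now on a half-space is open and its closure misses the origin. Its {\em foot}
is the point $a$ of its boundary nearest to the origin. From
$\langle x-a,a\rangle=\eta(a)-\eta(x)-|x-a|^2/2$ we get
\begin{equation}\label{key}
H=\{x:\ \eta(x)<\eta(a)-|x-a|^2/2\},
\end{equation}
with equality on $\partial H$. For $H=H(\bx)$, the segments from the origin to an
area element $dy$ of $\partial H$ fill a volume $|a|\,dy/d$. Hence
\begin{equation}\label{zV}
\zeta_V(\bx)=\frac1{d!}\int_{\co(\bx)}\frac{R|a|}{d}
\Big(\frac{R^d}{|y|^d}-1\Big)dy.
\end{equation}

\begin{lemm}\label{Lconv}
Fix $\bw$ with affinely independent abscissas and let $\bx:=U^{-1}(\bw)$. Then
$U(H(\bx))=\Pi(\bw)$ for all large $\la$, and $\zeta(\bx)\to\zinf(\bw)$.
\end{lemm}

\proof Let $\Pi(\bw)=\Pi(v_*,s)$. By \eqref{lift} and \eqref{U}, its preimage
under $U$ is
$$\{x:\ \langle x,(v_*,R)\rangle>R^2+|v_*|^2/2-s\},$$
which is $H(\bx)$ as soon as $R^2>s$. It follows that $a-Ru_0\to(v_*,0)$, while
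$x_i-Ru_0\to(v_i,0)$.

The cone defining $\zeta_k$ does not change if $x_1,x_2,\dots,x_d$ are replaced by
$x_1/R$, $x_2-x_1,\dots,x_d-x_1$. These vectors converge to the basis $u_0$,
$(v_2-v_1,0),\dots,(v_d-v_1,0)$. The cone built on that basis is the product of
$\R$ and the cone defining $\zinf_k$, so the angles converge.

By \eqref{eta} and \eqref{key}, $\eta(a)=\eta(x_1)+|x_1-a|^2/2$ tends to
$h_1+|v_1-v_*|^2/2=s$. We also have $|a|/R\to1$ and
$R^d/|y|^d=(1-2\eta(y)/R^2)^{-d/2}$. So the integrand in \eqref{zV} is
$\eta(y)+o(1)=s-|y-a|^2/2+o(1)$, uniformly on $\co(\bx)$. The vertices of
$\co(\bx)-a$ tend to the points $(v_i-v_*,0)$, and hence
$\zeta_V(\bx)\to\zinf_V(\bw)$. \qed

\section{Bounds for one and two half-spaces}

\noindent{\bf 4.1. One half-space.}
For all $x\in\R^d$ we have
\begin{equation}\label{rad}
\big|R-|x|\big|\le2|\eta(x)|/R .
\end{equation}
In particular, $R/(1+|a|)$ and its reciprocal are at most $2(1+|\eta(a)|)$. The
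standard normal tail at $t\ge0$ lies between two constant multiples of
$e^{-t^2/2}/(1+t)$. So a half-space $H$ with foot $a$ has $\ga$-measure between
two constant multiples of $e^{\eta(a)}R/(1+|a|)$, and
\begin{equation}\label{mass}
\ga(H)\ge c^{-1}e^{\eta(a)/2}\ \ \mbox{if }\eta(a)\ge0,\qquad
\ga(H)\le c\,e^{\eta(a)/2}\ \ \mbox{if }\eta(a)\le0 .
\end{equation}

\begin{lemm}\label{Lone}
Let $H=H(\bx)$ have foot $a$, and put $\rho:=|\eta(a)|+\sum_i|x_i-a|^2$. Then
$|\eta|\le\rho$ on $\co(\bx)$, $|\zeta(\bx)|\le c(1+\rho)^d$, and
\begin{equation}\label{one}
e^{-\ga(H)/8}\prod_i\max\big(e^{\eta(x_i)},e^{\eta(x_i)/2}\big)\le ce^{-\rho/4}.
\end{equation}
\end{lemm}

\proof The first claim follows from \eqref{key}. The same identity bounds the
$i$-th maximum by $\max(e^{\eta(a)},e^{\eta(a)/2})\,e^{-|x_i-a|^2/4}$. This gives
\eqref{one} directly if $\eta(a)\le0$, and with the help of \eqref{mass} if
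$\eta(a)\ge0$.

The weights $\zeta_k$ are at most one, so it remains to bound $\zeta_V$. If
$|a|\ge R/2$, then $R/|y|\le2$ and $|a|\le|y|$ in \eqref{zV}. By \eqref{rad} the
integrand has modulus at most $c\rho$, and the simplex has area at most
$c\rho^{(d-1)/2}$. If $|a|<R/2$, then $\rho\ge3R^2/8$. So $R$ and all the $|x_i|$
are at most $c\sqrt\rho$, and we use the definition of $\zeta_V$. In both cases
$|\zeta_V(\bx)|\le c\rho^{(d+1)/2}$. \qed

\sub{4.2. Two half-spaces.}
Let $\bx,\bx'$ have pattern $\tau$, and let $a',\rho'$ refer to $\bx'$. Put
$$
\Lambda:=\rho+\rho'+|a-a'|^2,\qquad
\bar C_\tau:=\begin{cases}e^{-\ga(H\cup H')/4}&\mbox{if }p<2d,\\
|C_\tau|&\mbox{if }p=2d.\end{cases}
$$
In both cases $|C_\tau|\le\bar C_\tau\le e^{-\ga(H\cup H')/4}$.

\begin{lemm}\label{Ltwo}
We have $\bar C_\tau\prod_{i\le p}e^{\eta(x_i)}\le ce^{-\Lambda/c}$.
\end{lemm}

\proof Write $\Sigma:=\rho+\rho'$ and $\delta:=|a-a'|$. Multiply the bounds
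\eqref{one} for $\bx$ and $\bx'$. A common point receives a factor at least
$e^{\eta(x_i)/2}$ from each, and $\ga(H)+\ga(H')\le2\ga(H\cup H')$. Hence
\begin{equation}\label{two}
e^{-\ga(H\cup H')/4}\prod_{i\le p}e^{\eta(x_i)}\le ce^{-\Sigma/4}.
\end{equation}
This proves the lemma if $\delta^2\le12\Sigma$.

Suppose that $\delta^2>12\Sigma$. Averaging \eqref{key} over the two half-spaces
shows that every $x\in\overline H\cap\overline{H'}$ satisfies
\begin{equation}\label{far}
\eta(x)\le\frac\Sigma2-\frac{|x-a|^2+|x-a'|^2}4
\le\frac\Sigma2-\frac{\delta^2}8<-\frac{\delta^2}{12}<-\Sigma .
\end{equation}
Since $\eta(x_i)\ge-\Sigma$, none of the $p$ points is in
$\overline H\cap\overline{H'}$. Each of them lies on $\partial H$ or on
$\partial H'$, so $p=2d$ and $\chi=1$. Therefore
$$
\bar C_\tau=e^{-\ga(H\cup H')}\big(1-e^{-\ga(H\cap H')}\big)
\le e^{-\ga(H\cup H')}\,\ga(H\cap H').
$$
If the convex set $\overline H\cap\overline{H'}$ is not empty, let $a''$ be its
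point nearest to the origin. The set lies in the closure of the half-space with
foot $a''$. By \eqref{far} and \eqref{mass},
$\ga(H\cap H')\le ce^{-\delta^2/24}$. Together with \eqref{two}, this completes
the proof. \qed

We now express the bound in the variables of \eqref{cov}. Where $J_\la\neq0$, the
point $x_1$ is a positive multiple of $u_0$, so $|x_1-Ru_0|\le2\Lambda$ by
\eqref{rad}. By the triangle inequality,
\begin{equation}\label{near}
a,\ a',\ x_1,\dots,x_p\ \mbox{ lie within distance $c(1+\Lambda)$ of }Ru_0 .
\end{equation}
By \eqref{U} and \eqref{eta}, $|v_i|\le|x_i-Ru_0|$ and
$|h_i|\le|\eta(x_i)|+|x_i-Ru_0|^2/2$. Thus $|w_i|\le c(1+\Lambda)^2$. The Lebesgue
density of $J_\la\,d\nu_0^p$ is at most
$c(1+|h_1|)^{d-1}\prod_ie^{\eta(x_i)}$. So for every fixed $\beta\geq0$, Lemma
\ref{Ltwo} gives
\begin{equation}\label{dom}
(1+\Lambda)^\beta\,\bar C_\tau\,J_\la\,d\nu_0^p
\le c\exp\Big(-\frac1c\sum_{i\le p}|w_i|^{1/2}\Big)dh_1\,dw_2\cdots dw_p .
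\end{equation}
The right side is a finite measure which does not depend on $\la$. The pattern
$\bx'=\bx$ gives the corresponding bound for a single tuple, with
$\bar C_\tau=e^{-\ga(H)/4}$.

\section{Proofs of main results}

\noindent{\bf 5.1. Proof of Theorem \ref{Tgen}: Poisson input.}
Apply \eqref{cov} to \eqref{mean} and \eqref{var}. The rotation $O_u$ affects only
the factors $g$. Fix $u$ and $w_1,\dots,w_p$, with both tuples having affinely
independent abscissas; this excludes a null set. Since $O_ux_i/R\to u$, each
factor $g$ tends to $g(u)$. By Lemma \ref{Lconv} the weights converge, and
$U(H)=\Pi$, $U(H')=\Pi'$ for large $\la$. Thus $\chi$ eventually equals its
parabolic counterpart, and
$$\ga(H\cup H')=\int_{\Pi\cup\Pi'}q_\la\,d\nu\to\nu(\Pi\cup\Pi').$$
In the same way $\ga(H)\to\nu(\Pi)$ and $\ga(H')\to\nu(\Pi')$, so
$C_\tau\to C_\tau^{(\infty)}$.

By Lemma \ref{Lone} the weights are at most $c(1+\Lambda)^d$ in modulus, so
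\eqref{dom} dominates the integrands. The integrals in \eqref{lim} therefore
converge absolutely, and
$$
R^{-(d-1)}\E S\to m(\xinf)\int_{\Sph}g\,du,\qquad
R^{-(d-1)}\Var S\to\sigma^2(\xinf)\int_{\Sph}g^2\,du .
$$
As $R^2\sim2\log\la$, these are the required limits. \qed

\sub{5.2. Proof of Theorem \ref{Tgen}: binomial input.}
For $\X_n$, the moments $\E S$ and $\E S^2$ are given by the same integrals as for
$\cP_n$, with one change. In an integral over $p$ points the factor $e^{-t}$,
where $t$ is $\ga(H)$ or $\ga(H\cup H')$, becomes
$$\psi(t):=n^{-p}\,n(n-1)\cdots(n-p+1)\,(1-t/n)^{n-p}.$$
For $0\le t\le n$ and $n\ge4p$ we have the elementary inequalities
$$
0\le e^{-t}-(1-t/n)^n\le\frac{t^2e^{-t}}n,\qquad
0\le(1-t/n)^{n-p}-(1-t/n)^n\le\frac{pt\,e^{-3t/4}}n .
$$
Hence $|\psi(t)-e^{-t}|\le ce^{-t/2}/n$. By \eqref{cov} and \eqref{dom}, the
resulting error is $O(R^{d-1}/n)$ for the mean and for each pattern with $p<2d$.
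For $p=2d$ it is at most
$$\frac cn\Big(\int|\zeta(\bx)|\,e^{-\ga(H)/4}d\ga^d\Big)^2=O(R^{2(d-1)}/n).$$
So the two means, and also the two variances, differ by $O((\log n)^{d-1}/n)$.
\qed

\sub{5.3. Proof of Theorem \ref{Tgen}: positivity.}
Take Poisson input and $g\equiv1$. For a continuous $f:\R\to\R$ with compact
support, let $N:=\sum_{x\in\cP_\la}f(\eta(x))$. Polar coordinates give
$R^{-(d-1)}\Var N\to d\kappa_d\int f(h)^2e^hdh$. By the Mecke formula,
$$
\Cov(S,N)=\int\zeta(\bx)\,e^{-\ga(H)}
\Big(\sum_if(\eta(x_i))-\int_Hf(\eta)\,d\ga\Big)d\ga^d .
$$
The bracket has modulus at most $c(1+\ga(H))$, so \eqref{dom} applies. As in
Section 5.1, $R^{-(d-1)}\Cov(S,N)\to d\kappa_d\,\Gamma(f)$, where
$$
\Gamma(f):=\int\zinf(\bw)\,e^{-\nu(\Pi)}
\Big(\sum_if(h_i)-\int_\Pi f(h)\,d\nu\Big)d\nu_0^d .
$$
The Cauchy--Schwarz inequality now yields
\begin{equation}\label{CR}
\Gamma(f)^2\le\sigma^2(\xinf)\int_\R f(h)^2e^hdh .
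\end{equation}
We need one $f$ with $\Gamma(f)\neq0$.

Replace the density $e^h$ by $t^{(d+1)/2}e^{th+b}$, where $t>0$ and $b\in\R$. The
paraboloid $\Pi(v_*,s)$ then has mass $(2\pi)^{(d-1)/2}e^{ts+b}$. Since
$h_i=s-|v_i-v_*|^2/2$, the first integral in \eqref{lim} becomes
$m(t,b):=\int\zinf(\bw)\,G_{t,b}(\bw)\,dh_1dw_2\cdots dw_d$, where
$$
G_{t,b}(\bw):=t^{d(d+1)/2}\exp\Big(d(ts+b)-(2\pi)^{(d-1)/2}e^{ts+b}
-\frac t2\sum_i|v_i-v_*|^2\Big).
$$
Put $\rho_\infty:=|s|+\sum_i|v_i-v_*|^2$. As $v_1=\zero$, we have
$|w_i|\le c(1+\rho_\infty)$, and also $|\zinf(\bw)|\le c(1+\rho_\infty)^d$. For
$(t,b)$ near $(1,0)$, the product of $G_{t,b}$ with any fixed power of
$1+\rho_\infty+e^s$ is at most $ce^{-\rho_\infty/c}$, which is integrable. This
has two consequences. First, for affine $f$, the number $\Gamma(f)$ is the limit
of the values of $\Gamma$ at continuous compactly supported truncations of $f$. It
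thus suffices to find an affine $f$ with $\Gamma(f)\ne0$. Second, we may
differentiate under the integral sign, and we obtain
$$
\partial_t m(1,0)=\Gamma\big(h\mapsto h+\tfrac{d+1}2\big),\qquad
\partial_b m(1,0)=\Gamma(1).
$$

For $\xi_k$, use the substitution $(v,h)\mapsto(\sqrt t\,v,th)$. It maps
paraboloids to paraboloids and preserves angles in $\R^{d-1}$, so it gives
$m(t,0)=t^{(d-1)/2}m(1,0)$. Since $\zinf_k>0$, we get $\partial_tm(1,0)>0$.

For $\xi_V$, the substitution $(v,h)\mapsto(v,h+b)$ gives
$$
m(1,b)=m(1,0)-\frac b{d!}\int\Vol_{d-1}(\co(v_1,\dots,v_d))\,e^{-\nu(\Pi)}d\nu_0^d,
$$
so $\partial_bm(1,0)<0$. In both cases \eqref{CR} shows that
$\sigma^2(\xinf)>0$. \qed

\sub{5.4. Proof of Theorems \ref{Tface} and \ref{Tvol}.}
Take $g\equiv1$. For $\xi=\xi_k$ we have $Z=f_k(\co(\X))$, and Theorem
\ref{Tface} follows. For $\xi=\xi_V$, the variable
$R\,[\kappa_dR^d-\Vol(\co(\X))]$ equals $S$ when the origin is interior to
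$\co(\X)$, and the proof of \eqref{ZS} applies to it. This gives the variance
limits in Theorem \ref{Tvol}, and also $\E\Vol(K_\la)=\kappa_dR^d+O(R^{d-2})$. To
finish, use the case $j=d$ of the expansion
\begin{equation}\label{Rj}
\frac{R^j}{(2\log\la)^{j/2}}=1-\frac{j\log\log\la}{4\log\la}
+O\Big(\frac1{\log\la}\Big),
\end{equation}
which is immediate from the definition of $R$. \qed

\sub{5.5. Proof of Theorem \ref{Tint}.}
Let $dL$ be the invariant probability measure on the $j$-dimensional linear
subspaces, and let $P_L$ be the orthogonal projection onto $L$. Kubota's formula
\cite[(6.11)]{SW} reads
$$
V_j(K)=c_{j,d}\int\Vol_j(P_LK)\,dL,\qquad
c_{j,d}:=\binom dj\frac{\kappa_d}{\kappa_j\kappa_{d-j}} .
$$
For a $j$-tuple $\bx$ put $H(\bx,L):=H(P_L\bx)+L^\perp$ and
$\zeta(\bx,L):=\zeta_V(P_L\bx)$. Here $H$ and $\zeta_V$ are formed inside $L$,
with $j$ in place of $d$ and the same $R$. Apply Lemma \ref{Lfacet} inside each
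$L$. Up to an error as in \eqref{ZS}, the variable
$c_{j,d}^{-1}R^{d-j+1}[V_j(B_d(R))-V_j(\co(\X))]$ equals
$$
S:=\sum_\bx\int\zeta(\bx,L)\,\one(H(\bx,L)\cap\X=\emptyset)\,R^{d-j}dL .
$$
Formulas \eqref{mean} and \eqref{var} hold for this sum, with $j$-tuples and with
additional integrations against $R^{d-j}dL$ and $R^{d-j}dL'$. In \eqref{cov} we
rotate $L$ and $L'$ together with the points. We have to check convergence and
domination.

{\em Convergence.} Describe $L$ by the $(j-1)$-flat $E:=\{v:(v,R)\in L\}$ of
$\R^{d-1}$, and let $r$ be the distance from $E$ to the origin. The angle
$\vartheta$ between $u_0$ and $L$ has density proportional to
$\cos^{j-1}\vartheta\,\sin^{d-j-1}\vartheta$, and $r=R\tan\vartheta$. By
invariance under the orthogonal maps fixing $u_0$,
\begin{equation}\label{dE}
R^{d-j}dL=(1+r^2/R^2)^{-d/2}\,dE .
\end{equation}
Here $dE$ is a motion invariant measure on flats which does not depend on $\la$.
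Its radial part is a multiple of $r^{d-j-1}dr$.

Fix $E$ and $\bw$ such that the projections $P_Ev_i$ are affinely independent.
There is a unique paraboloid $\Pi(\bw,E)=\Pi(v_*,s)$ which has $\bw$ on its
boundary and has $v_*\in E$. Its preimage under $U$ has normal $(v_*,R)\in L$, and
so equals $H(\bx,L)$ for large $\la$. The foot $a$ is in $L$, and
$P_Lx_i-a\to(P_Ev_i-v_*,0)$. The last paragraph of the proof of Lemma \ref{Lconv}
thus gives
$$
\zeta(\bx,L)\to\zinf(\bw,E):=\frac1{j!}\int_{\co(P_Ev_1,\dots,P_Ev_j)}
\Big(s-\frac{|v-v_*|^2}2\Big)dv .
$$

{\em Domination.} The proofs of \eqref{one}, Lemma \ref{Ltwo} and \eqref{dom} use
only that each tuple is non-empty and lies on the boundary of its half-space. They
therefore apply here, with $p=2j$ marking disjoint tuples. The bound on the weight
also holds, because $|P_Lx_i-a|\le|x_i-a|$. The distance from $Ru_0$ to $L$ is
$r(1+r^2/R^2)^{-1/2}$. As $a\in L$, it is at most $c(1+\Lambda)$ by \eqref{near}.
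The density in \eqref{dE} is therefore at most $c(1+\Lambda)^d(1+r)^{-d}$, and
$(1+r)^{-d}$ is integrable against $dE$. The same holds for $L'$.

The arguments of Sections 5.1 and 5.2 now give, for both kinds of input,
$\E S=O(R^{d-1})$ and $R^{-(d-1)}\Var S\to d\kappa_d\,\sigma^2(\xinf_{V,j})$,
where
$$
\xinf_{V,j}(w,\W):=\sum_{\bw:\,w_1=w}\int\zinf(\bw,E)\,
\one(\Pi(\bw,E)\cap\W=\emptyset)\,dE .
$$
Together with \eqref{Rj}, this proves the asymptotics, with
$A_{j,d}:=c_{j,d}^2\,d\kappa_d\,\sigma^2(\xinf_{V,j})$.

Inequality \eqref{CR} follows in the same way, with $\Gamma$ and $m(1,b)$ now
integrated over $E$ as well. The bound $e^{-\rho_\infty/c}$ remains integrable,
since $r\le|v_*|\le\sqrt{\rho_\infty}$. Raising all heights by $b$ adds
$b\Vol_{j-1}(\co(P_Ev_1,\dots,P_Ev_j))/j!$ to the weight, where $\Vol_0$ is
counting measure. Hence $\Gamma(1)=\partial_bm(1,0)<0$ as before, and
$A_{j,d}>0$. \qed

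\sub{5.6. Proof of Theorem \ref{Tscale}.}
Restrict the point processes to $D_M$. The total variation distance between
$U(\cP_\la)$ and $\cP$ is then at most $\int_{D_M}|q_\la-1|\,d\nu$, which tends to
zero. The distance between $U(\X_n)$ and $U(\cP_n)$ is that between a binomial law
with $n$ trials and a Poisson law with the same bounded mean, so it also tends to
zero. Let $M$ grow slowly with $\la$. We can then couple $U(\X)$ and $\cP$ so that
they agree on $D_M$ with probability tending to one.

By \eqref{U}, the lift of $U(x)$ is an affine function of $x$. So $U$ maps the
upper boundary of $\co(\X)$ to the festoon of $U(\X)$. By Lemma \ref{Lfest}, with
probability tending to one, it maps the part of this boundary over $B_{d-1}(r+1)$
exactly onto the corresponding part of $\partial\Phi(\cP)$, and its vertices onto
the points of $\Ext(\cP)$ there.

This part of the boundary is a continuous graph within $O(1/R)$ of the hyperplane
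$\langle x,u_0\rangle=R$, the implied constant depending only on $\cP$ and $r$.
For large $\la$ it is therefore met by every ray from the origin whose angle with
$u_0$ is at most $r/R$. When the origin is interior to $\co(\X)$, these rays meet
the boundary nowhere else. Finally, for $x=U^{-1}(v,h)$, the angle between $x$ and
$u_0$ is $\arctan(|v|/(R-\ell/R))$, and $R(R-|x|)=2R\eta(x)/(R+|x|)$. Thus
$T^{(\la)}\circ U^{-1}$ tends to the identity uniformly on compact sets. Since the
festoon is continuous and $\Ext(\cP)$ is locally finite, both assertions follow.
\qed

\end{document}
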